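\documentclass[a4paper, 11pt, reqno]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}

\title{$C^0$-rigidity of Dirac structures, Jacobi structures,\\ and non-closed two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

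\begin{document}

\maketitle

\begin{abstract}
We study the Eliashberg--Gromov theorem in three generalizations of Poisson
geometry. First, we prove that it holds for every Dirac structure, even for
symmetries that involve a gauge transformation. Second, we show that it fails
for Jacobi structures, although it holds for both contact and Poisson
structures. The failure is confined to points where the structure has a
degenerate zero: in their absence, the group of Jacobi automorphisms is
$C^0$-closed, with no assumption on conformal factors. Finally, we prove the
theorem for twisted Poisson structures of rank at most four. In particular, it
holds for every non-degenerate two-form on a four-manifold, closed or not.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\paragraph{Symplectic and contact rigidity.}
Preserving a symplectic form is an equation on the differential of a map, and
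uniform convergence says nothing about differentials. Nevertheless, by the
theorem of Eliashberg and Gromov \cite{Eli87,Gro86}, a diffeomorphism that is a
$C^0$-limit of symplectomorphisms is symplectic. The local version, for
embeddings of a ball, is due to Ekeland and Hofer \cite{EH89}.

The same phenomenon occurs for the closest relatives of symplectic forms. For
contact structures, a proof was published by M\"uller and Spaeth \cite{MS14}, and
the local version by M\"uller \cite{Mul16}. For locally conformally symplectic
structures, it was deduced from the symplectic case by Bertelson, Chakravarthy
and Sandon \cite[Proposition 2.14]{BCS25}; see also \cite{TB26}. All of these
structures are non-degenerate and have a single local model in each dimension.

\paragraph{Structures with singularities.}
Joksimovi\'c \cite{Jok23} removed the non-degeneracy assumption, proving that the
automorphism group of any Poisson manifold is $C^0$-closed among
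diffeomorphisms. His proof uses an energy-capacity inequality for the Hamiltonian
group. He takes the result as a sign that closedness of the form, that is, the
Jacobi identity, is the crucial hypothesis for $C^0$-rigidity. The homeomorphisms
that arise as limits of Poisson diffeomorphisms were later studied by Cardona and
Gironella \cite{CG26}.

\paragraph{Scope of this work.}
Poisson structures have three standard generalizations. In a Dirac structure the
two-forms on the leaves may degenerate, in a Jacobi structure they are defined
only up to a conformal factor, and in a twisted Poisson structure they need not
be closed. As far as we know, $C^0$-rigidity has not been decided for any of the
three. We settle the first two cases, and the third one up to rank four.

We use two techniques from \cite{CG26}: nearby leaves are compared by projecting
in a splitting chart, and a closed condition is verified only on an open and
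dense set of well-behaved points. To these we add a statement on uniform limits
of pullbacks of a closed two-form (Proposition \ref{prop:foliated}), in which the
form is not required to be preserved. That freedom is what allows us to reach
forms that are not closed.

\medskip
\noindent\emph{Conventions:} Manifolds have no boundary and may be non-compact.
All maps and tensor fields are smooth, including the limits we consider.
$C^0$-convergence means uniform convergence on compact sets.

\paragraph{I. Dirac structures.}
Dirac structures \cite{Cou90} include Poisson structures, foliations and closed
two-forms of arbitrary, possibly varying, rank. A symmetry of a Dirac structure
$L$ is a pair $(f,B)$, formed by a diffeomorphism and a closed two-form, such
that $f^*L$ is the gauge transform $e^BL$.

\begin{question}\label{q:dirac}
Is a smooth $C^0$-limit of symmetries of a Dirac structure again a symmetry?
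\end{question}

The answer is always positive.

\begin{theorem}\label{thm:dirac}
Let $L$ be a Dirac structure on $M$ and let $(f_n,B_n)$ be symmetries of $L$.
Suppose that $f_n$ $C^0$-converges to a diffeomorphism $f$, and that $B_n$
$C^0$-converges to a two-form $B$. Then $(f,B)$ is a symmetry of $L$.
\end{theorem}

When $L$ is Poisson and $B_n=0$, this is the theorem of \cite{Jok23}. Two other
special cases are the following.

\begin{corollary}\label{cor:forms}
The group of diffeomorphisms preserving a given one-form, or a given closed
two-form, is $C^0$-closed in the group of all diffeomorphisms.
\end{corollary}

\paragraph{II. Jacobi structures.}
A Jacobi structure \cite{Kir76,Lic78} consists of a bivector field $\Lambda$ and a
vector field $E$. Contact, locally conformally symplectic and Poisson manifolds
are all examples. A Jacobi automorphism preserves the structure up to a conformal
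factor (Definition \ref{def:jacobi}). Already on contact manifolds, the conformal
factors of a $C^0$-convergent sequence need not converge, see \cite{MS14}.

\begin{question}\label{q:jacobi}
Is the group of Jacobi automorphisms $C^0$-closed in the group of all
diffeomorphisms?
\end{question}

We call a point a \emph{degenerate zero} of $(\Lambda,E)$ if $E$, $\Lambda$ and
all first derivatives of $\Lambda$ vanish there. Such points turn out to be the
only obstruction.

\begin{theorem}\label{thm:jacobi}
Let $(\Lambda,E)$ be a Jacobi structure on $M$, and let $f$ be a diffeomorphism
that is a $C^0$-limit of Jacobi automorphisms.
\begin{enumerate}
\item The map $f$ restricts to a Jacobi automorphism of the open and dense set of
regular points.
\item If $(\Lambda,E)$ has no degenerate zeros, then $f$ is a Jacobi automorphism
of $M$.
\end{enumerate}
\end{theorem}

Item 2 applies to every nowhere vanishing Jacobi structure, and also to the dual
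of any non-abelian Lie algebra. It does not follow from Item 1 by continuity,
because the conformal factor of $f$ has to be extended across the singular
leaves. This extension can fail as soon as $\Lambda$ vanishes quadratically, so
the answer to Question \ref{q:jacobi} is negative in general.

\begin{theorem}\label{thm:counter}
There is a Jacobi structure on $S^2\times S^2$ whose automorphism group is not
$C^0$-closed in the group of diffeomorphisms. It has $E=0$, and $\Lambda$ vanishes
to order exactly two along a sphere and nowhere else. The approximating
automorphisms can be chosen with conformal factors in $[1,e^2]$.
\end{theorem}

\paragraph{III. Two-forms that are not closed.}
The leaves of a twisted Poisson structure \cite{SW01} carry non-degenerate
two-forms that need not be closed. The inverse of any non-degenerate two-form is
an example.

\begin{question}\label{q:twisted}
Is closedness necessary in the Eliashberg--Gromov theorem?
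\end{question}

Four is the first dimension in which a non-degenerate two-form can fail to be
closed. There, the answer is negative.

\begin{theorem}\label{thm:twisted}
Let $\Pi$ be a twisted Poisson structure of rank at most four at every point. The
group of diffeomorphisms preserving $\Pi$ is $C^0$-closed in the group of all
diffeomorphisms. In particular, the same holds for the group preserving any
non-degenerate two-form on a four-manifold.
\end{theorem}

These groups can be infinite-dimensional even when the form is nowhere
conformally closed (Example \ref{ex:shear}). We have not been able to remove the
bound on the rank, and Question \ref{q:twisted} is left open in dimension six and
higher.

\paragraph{Organisation of the paper.}
Section \ref{sec:prel} collects the definitions and the known results that we
need. Section \ref{sec:closed} deals with limits of closed two-forms, and contains
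the proofs of Theorem \ref{thm:dirac} and Corollary \ref{cor:forms}. Theorems
\ref{thm:jacobi} and \ref{thm:counter} are proved in Section \ref{sec:jacobi},
and Theorem \ref{thm:twisted} in Section \ref{sec:twisted}.

\section{Preliminaries}\label{sec:prel}

This section fixes notation and states the results that are used without proof.

\subsection{Uniform limits}

Let $f_n$ be diffeomorphisms of $M$ that $C^0$-converge to a diffeomorphism $f$.
Then $f_n^{-1}$ $C^0$-converges to $f^{-1}$, see \cite{Are46}. Once such a
sequence is fixed, we call a subset or a tensor field \textbf{invariant} if it is
preserved by every $f_n$.

\begin{lemma}\label{lem:sets}
The limit $f$ preserves every invariant closed set and every invariant open set.
\end{lemma}

\begin{proof}
If $Z$ is closed and invariant, then $f(Z)\subset Z$ and $f^{-1}(Z)\subset Z$. For
open sets, take complements.
\end{proof}

Hence the sequence and its limit can be restricted to any invariant open set.

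We write $\omega_0$ for the standard symplectic form on $\R^{2k}$, and $\alpha_0$
for the standard contact form on $\R^{2k+1}$. The only input from symplectic
topology is the following.

\begin{theorem}[{\cite{EH89}, \cite[Corollaries 1.2 and 1.5]{Mul16}}]\label{thm:EG}
Let $U$ be an open subset of $(\R^{2k},\omega_0)$, respectively of
$(\R^{2k+1},\ker\alpha_0)$. If a sequence of symplectic, respectively contact,
embeddings of $U$ into the same space $C^0$-converges to an embedding, then the
limit is symplectic, respectively contact.
\end{theorem}

Contact embeddings are not required to preserve the coorientation. This is
harmless, as one can work on a ball, pass to a subsequence, and compose with a
contact reflection.

\subsection{Regular points and leafwise forms}

Let $D\subset TM$ be the image of a vector bundle map. A point is \textbf{regular}
if $\dim D_x$ is constant near it. The function $x\mapsto\dim D_x$ is lower
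semi-continuous, bounded and integer valued, so regular points form an open and
dense set. If the maps $f_n$ preserve $D$, then the set $M_d$ of regular points
with $\dim D_x=d$ is an invariant open set.

By a \emph{foliation} we always mean a regular one. A \textbf{leafwise form} on
$(M,\cF)$ is a smooth section of $\bigwedge^\bullet T^*\cF$. For such forms, $\d$
denotes the differential along the leaves.

\begin{lemma}\label{lem:darboux}
Let $\beta$ be a closed leafwise two-form of constant rank $2k$. Near each point
there are coordinates $(t,y,s)$, with $y\in\R^{2k}$, in which the plaques are the
level sets of $t$ and $\beta=y^*\omega_0$.
\end{lemma}

\begin{proof}
The kernel of $\beta$ is an involutive subbundle of $T\cF$. On its local leaf
space, $\beta$ induces a Poisson structure of constant rank $2k$, to which we
apply the splitting theorem of Weinstein \cite{Wei83}.
\end{proof}

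\subsection{Dirac and twisted Poisson structures}

A \textbf{Dirac structure} is a maximal isotropic subbundle
$L\subset TM\oplus T^*M$ whose sections are closed under the Courant bracket
\cite{Cou90}. Let $D$ be its projection to $TM$. The formula
$\omega_L(X,Y)=\xi(Y)$, for $X+\xi\in L$ and $Y\in D$, defines a skew form on $D$,
and
\[
L_x=\{X+\xi \mid X\in D_x,\ \xi|_{D_x}=\iota_X\omega_L\}.
\]
On each $M_d$, the distribution $D$ is tangent to a foliation and $\omega_L$ is a
closed leafwise two-form.

For a diffeomorphism $f$ and a closed two-form $B$, put
\[
f^*L=\{\d f^{-1}(X)+f^*\xi\mid X+\xi\in L\},\qquad
e^BL=\{X+\xi+\iota_XB\mid X+\xi\in L\}.
\]
The pair $(f,B)$ is a \textbf{symmetry} of $L$ if $f^*L=e^BL$. At each point, this
equality is equivalent to
\begin{equation}\label{eq:symmetry}
\d f(D)=D\qquad\text{and}\qquad f^*\omega_L=\omega_L+B|_D .
\end{equation}

A \textbf{twisted Poisson structure} is a bivector field $\Pi$ whose graph is
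closed under the Courant bracket twisted by some closed three-form \cite{SW01}.
We only use the following consequence: on each $M_d$, the distribution
$D=\im\Pi^\sharp$ is tangent to a foliation. The inverse of $\Pi$ on $D$ is then a
non-degenerate leafwise two-form.

\subsection{Jacobi structures}

A \textbf{Jacobi structure} is a pair $J=(\Lambda,E)$ such that
\[
\{u,v\}=\Lambda(\d u,\d v)+uE(v)-vE(u)
\]
is a Lie bracket on $C^\infty(M)$. For a nowhere vanishing function $a$, the
bracket $a^{-1}\{au,av\}$ is associated with the Jacobi structure
\begin{equation}\label{eq:conformal}
J_a=\big(a\Lambda,\ aE+\Lambda(\d a,\cdot)\big),
\end{equation}
called a \textbf{conformal change} of $J$. Note that $(J_a)_b=J_{ab}$.

\begin{definition}\label{def:jacobi}
A diffeomorphism $f$ is a \textbf{Jacobi automorphism} if $f^*J=J_a$ for some
nowhere vanishing function $a$, called its \textbf{conformal factor}.
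\end{definition}

Conformal changes leave unchanged the zero set of $\Lambda$ and the distribution
$D=\im\Lambda^\sharp+\R E$. Both are therefore preserved by Jacobi automorphisms.
At regular points of $D$ there is a normal form.

\begin{theorem}[\cite{DLM91}]\label{thm:DLM}
Near a point of $M_d$ there are coordinates $(t,x)$, with $x\in\R^d$, in which $J$
is tangent to the level sets of $t$. After a conformal change, it is given on each
of them by the contact form $\alpha_0$ if $d$ is odd, and by the Poisson structure
$(\omega_0^{-1},0)$ if $d$ is even.
\end{theorem}

When $J$ is given by a contact form $\alpha$, the structure $J_a$ is given by
$\alpha/a$.

\section{Closed two-forms and Dirac structures}\label{sec:closed}

In this section we show that the pullbacks of a closed two-form along a
$C^0$-convergent sequence cannot converge uniformly to the wrong limit.

\subsection{Limits of pullbacks}

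We begin with a consequence of degree theory.

\begin{lemma}\label{lem:degree}
Let $B\subset\R^d$ be a closed ball, and let $\varphi_n\colon B\to\R^d$ be maps
converging uniformly to an embedding $\varphi$. Let $O$ be an open ball whose
closure lies in $\varphi(\operatorname{int}B)$. For $n$ large, the following hold.
\begin{enumerate}
\item For every $d$-form $\nu$ with compact support in $O$, we have
$\int_B\varphi_n^*\nu=\int_B\varphi^*\nu$.
\item If $\d\varphi_n$ is invertible on $B$, then each point of $O$ has exactly one
preimage in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n$ large, the linear homotopy from $\varphi$ to $\varphi_n$ keeps the image of
$\partial B$ away from $O$. The two maps thus have the same degree $\pm1$ over
$O$, which gives Item 1. In Item 2 the Jacobian of $\varphi_n$ has constant sign,
so the number of preimages is the absolute value of the degree.
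\end{proof}

In the next statement, the maps $\varphi_n$ are not assumed to be injective or of
maximal rank. The use of Moser's method in its proof is close to M\"uller's work
on $\epsilon$-symplectic embeddings \cite{Mul18}.

\begin{proposition}\label{prop:flat}
Let $U\subset\R^m$ be open, and let $\varphi_n\colon U\to\R^{2k}$ be maps that
$C^0$-converge to a submersion $\varphi$. If $\varphi_n^*\omega_0$ $C^0$-converges
to a two-form $\alpha$, then $\alpha=\varphi^*\omega_0$.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. Fix $p\in U$ and write
$\alpha_n=\varphi_n^*\omega_0$. The form $\alpha$ is closed, being a uniform limit
of closed forms.

\medskip
\textbf{Case $m=2k$.} Let $B$ be a closed ball centered at $p$ on which $\varphi$
is an embedding, and let $O\ni\varphi(p)$ be as in Lemma \ref{lem:degree}. For
$\chi\in C_c^\infty(O)$ and $n$ large, that lemma gives
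\[
\int_B(\chi\circ\varphi_n)\,\alpha_n^k=\int_B(\chi\circ\varphi)\,\varphi^*\omega_0^k .
\]
Letting $n\to\infty$, we find that $\alpha^k=\varphi^*\omega_0^k$ near $p$. After
shrinking $B$ and $O$, we may thus assume that $\alpha$ is symplectic on $B$.

For $n$ large, the forms $\alpha_{n,s}=\alpha+s(\alpha_n-\alpha)$, with
$s\in[0,1]$, are then symplectic on $B$, with uniformly bounded inverses. In
particular, $\d\varphi_n$ is invertible on $B$. Choose a smaller closed ball $B'$
centered at $p$ with $\varphi(B')\subset O$. By Lemma \ref{lem:degree}, the map
$\varphi_n$ is an embedding on $B'$ for $n$ large.

The radial homotopy formula gives primitives $\kappa_n$ of $\alpha_n-\alpha$ that
tend to zero uniformly on $B$. The vector fields $Y_{n,s}$ defined by
$\iota_{Y_{n,s}}\alpha_{n,s}=-\kappa_n$ also tend to zero uniformly. On a still
smaller ball $B''$, their flows are therefore defined up to time one for $n$
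large. The time-one maps $\psi_n\colon B''\to B'$ converge uniformly to the
inclusion, and satisfy $\psi_n^*\alpha_n=\alpha$.

Thus the maps $\varphi_n\circ\psi_n$ are symplectic embeddings of $(B'',\alpha)$
into $(\R^{2k},\omega_0)$, and they converge to $\varphi$. Theorem \ref{thm:EG},
applied in a Darboux chart of $\alpha$, gives $\varphi^*\omega_0=\alpha$ near $p$.

\medskip
\textbf{General case.} Let $\Sigma$ be an affine subspace of dimension $2k$
through $p$ such that $\d_p\varphi$ is injective on $T_p\Sigma$. By the previous
case, $\alpha-\varphi^*\omega_0$ vanishes on $T_p\Sigma$. These subspaces are dense
in the Grassmannian, so $(\alpha-\varphi^*\omega_0)_p$ vanishes on every subspace
of dimension $2k$. Since $2k\geq2$, it is zero.
\end{proof}

We now pass to foliated manifolds. The first assertion below is the regular case
of a theorem of \cite{CG26} on limits of foliation-preserving maps.

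\begin{proposition}\label{prop:foliated}
Let $(U,\cF)$ and $(U',\cF')$ be foliated manifolds with leaves of the same
dimension. Let $f_n\colon U\to U'$ be maps with $\d f_n(T\cF)\subset T\cF'$ that
$C^0$-converge to a local diffeomorphism $f$. Then $\d f(T\cF)=T\cF'$.

If moreover $\beta$ is a closed leafwise two-form on $U'$, and $f_n^*\beta$
$C^0$-converges to a leafwise two-form $\alpha$, then $f^*\beta=\alpha$.
\end{proposition}

\begin{proof}
Fix $p\in U$, and a chart at $f(p)$ whose plaques are the level sets of a map $t$.
Let $P$ be a small ball around $p$ in its leaf. For $n$ large, $f_n(P)$ lies in
the chart and $t\circ f_n$ is constant on $P$. Hence $t\circ f$ is constant on
$P$, and the first assertion follows.

The points near which $\beta$ has constant rank form an open and dense set, and so
does the preimage of this set by $f$. By continuity, it suffices to prove the
second assertion at a point $p$ of that preimage. Take the coordinates $(t,y,s)$
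of Lemma \ref{lem:darboux} at $f(p)$, and set $\varphi_n=y\circ f_n|_P$. The plaque
containing $f_n(P)$ depends on $n$, but $\beta=y^*\omega_0$ holds on all plaques.
Therefore
\[
\varphi_n^*\omega_0=(f_n^*\beta)|_P\longrightarrow\alpha|_P .
\]
The limit $y\circ f|_P$ of the maps $\varphi_n$ is a submersion, so Proposition
\ref{prop:flat} applies.
\end{proof}

\begin{corollary}\label{cor:invariant}
Let $f_n$ be diffeomorphisms of $(M,\cF)$ that preserve $\cF$ and $C^0$-converge to
a diffeomorphism $f$. Then $f$ preserves every invariant closed leafwise two-form
and every invariant leafwise one-form.
\end{corollary}

\begin{proof}
For two-forms this is a special case of Proposition \ref{prop:foliated}. Given an
invariant one-form $\lambda$, consider $M\times\R_s$ foliated by the products of
the leaves with $\R$. The closed leafwise form $\d(e^s\lambda)$ is preserved by the
maps $f_n\times\Id$, hence by $f\times\Id$. Contracting it with $\partial_s$ gives
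$f^*\lambda=\lambda$.
\end{proof}

Corollary \ref{cor:forms} is the case where $T\cF=TM$.

\subsection{Proof of Theorem \ref{thm:dirac}}

The form $B$ is closed, being a uniform limit of closed forms. By
\eqref{eq:symmetry}, the maps $f_n$ preserve $D$, so each $M_d$ is an invariant
open set. On $M_d$ we have
\[
f_n^*\omega_L=\omega_L+B_n|_D\longrightarrow\omega_L+B|_D .
\]
Proposition \ref{prop:foliated} shows that $(f,B)$ satisfies \eqref{eq:symmetry} on
$M_d$. Hence the two smooth subbundles $f^*L$ and $e^BL$ of $TM\oplus T^*M$ agree
over the dense set of regular points, and so they agree everywhere. \qed

\section{Rigidity and non-rigidity of Jacobi structures}\label{sec:jacobi}

We first construct the conformal factor of a limit at regular points, and then
study when it extends. In the first two subsections, $J=(\Lambda,E)$ is a Jacobi
structure on $M$, and $f_n$ are Jacobi automorphisms that $C^0$-converge to a
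diffeomorphism $f$.

\subsection{The conformal factor at regular points}

\begin{lemma}\label{lem:unique}
Suppose that $J$ does not vanish identically on any non-empty open set. If
$J_a=J_b$, then $a=b$.
\end{lemma}

\begin{proof}
By \eqref{eq:conformal}, we have $a=b$ wherever $\Lambda\neq0$. On the interior of
$\{\Lambda=0\}$ we have $aE=bE$, and $E\neq0$ on a dense subset of this interior.
So $a=b$ on a dense set.
\end{proof}

\begin{proof}[Proof of Item 1 of Theorem \ref{thm:jacobi}]
Each $M_d$ is an invariant open set, so $f$ preserves it. On $M_0$ we have $J=0$,
and we take $a=1$. For $d\geq1$, local conformal factors for $f$ glue by Lemma
\ref{lem:unique}, so it is enough to find one near a given point $p\in M_d$.

Use Theorem \ref{thm:DLM} at $p$ and at $f(p)$. The conformal changes made there do
not affect the statement. By Proposition \ref{prop:foliated}, on a small product
neighborhood of $p$ and for $n$ large we can write
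\[
f_n(t,x)=(g_n(t),h_n(t,x)),\qquad f(t,x)=(g(t),h(t,x)).
\]
For each $t$, the embeddings $h_n(t,\cdot)$ converge to the embedding $h(t,\cdot)$.

\medskip
\textbf{Case of $d$ odd.} The maps $h_n(t,\cdot)$ preserve $\ker\alpha_0$. So does
$h(t,\cdot)$, by Theorem \ref{thm:EG}, or trivially if $d=1$. Thus
$h(t,\cdot)^*\alpha_0=\alpha_0/a(t,\cdot)$ for a nowhere vanishing function $a$,
which is smooth in $(t,x)$ because $h$ is. This says that $f^*J=J_a$ near $p$.

\medskip
\textbf{Case of $d=2k$ even.} Now $E=0$ in both charts. By \eqref{eq:conformal},
the conformal factor of $f_n$ is constant on plaques. For fixed $t$, we thus have
$h_n(t,\cdot)^*\omega_0=c_n\omega_0$ for some constants $c_n$. We bound these
constants by comparing volumes, as in \cite{BCS25}. Let $B$ and $O$ be as in Lemma
\ref{lem:degree} for $\varphi=h(t,\cdot)$, and let $\chi\in C^\infty_c(O)$ be
non-negative and non-zero. For $n$ large,
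\[
c_n^k\int_B\chi(h_n(t,\cdot))\,\omega_0^k=\int_B\varphi^*(\chi\,\omega_0^k).
\]
The integral on the left converges to a non-zero number, so $c_n$ is bounded.
Along a subsequence it converges to a constant $c(t)$, and Proposition
\ref{prop:flat} gives $h(t,\cdot)^*\omega_0=c(t)\,\omega_0$. This identity shows
that $c$ is smooth and nowhere zero. Hence $f^*J=J_a$ near $p$, with $a=1/c(t)$.
\end{proof}

\subsection{Extension across the singular leaves}

The difficulty is at points where $\Lambda$ vanishes, since the vector field $E$
does not simply get multiplied by the conformal factor. We correct it by a
divergence. In a coordinate chart, define the vector fields
\[
\Div\Lambda=\sum_{i,j}(\partial_i\Lambda^{ij})\,\partial_j,\qquad
V(J)=E-\Div\Lambda .
\]
Since $\Div(a\Lambda)=a\Div\Lambda+\Lambda(\d a,\cdot)$, formula
\eqref{eq:conformal} gives
\begin{equation}\label{eq:V}
V(J_a)=a\,V(J).
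\end{equation}

\begin{proof}[Proof of Item 2 of Theorem \ref{thm:jacobi}]
Write $J'=(\Lambda',E')=f^*J$, which is smooth on all of $M$. By Item 1, there is a
function $a$ on the set of regular points such that $J'=J_a$ there. We show that
$a$ extends smoothly to a neighborhood of any point $p\in M$. Local extensions
agree on overlaps, because regular points are dense. We work in a chart at $p$.

\medskip
\textbf{Case 1: $\Lambda$ or $V(J)$ is non-zero at $p$.} At regular points we have
$\Lambda'=a\Lambda$ and, by \eqref{eq:V}, $V(J')=aV(J)$. So $a$ is the quotient of
two functions that are smooth near $p$, and the denominator does not vanish at
$p$.

\medskip
\textbf{Case 2: $\Lambda$ and $V(J)$ both vanish at $p$.} Then
$E_p=(\Div\Lambda)_p$. If all first derivatives of $\Lambda$ vanished at $p$, this
point would be a degenerate zero. Hence some component $\ell=\Lambda^{ij}$
satisfies $\ell(p)=0$ and $\d_p\ell\neq0$. Near $p$, the set $H=\{\ell=0\}$ is a
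hypersurface.

Let $\ell'=(\Lambda')^{ij}$. We claim that $\ell'$ vanishes at every $q\in H$. If
$\Lambda_q\neq0$, then by Case 1 the function $a$ extends smoothly near $q$, and
$\ell'(q)=a(q)\ell(q)=0$. If $\Lambda_q=0$, then $\Lambda$ also vanishes at $f(q)$,
because its zero set is closed and invariant (Lemma \ref{lem:sets}). In that case
$\Lambda'_q=0$, and the claim follows.

By Hadamard's lemma, $\ell'=\tilde a\,\ell$ for a function $\tilde a$ that is smooth
near $p$. It agrees with $a$ at regular points outside $H$, hence at all regular
points near $p$.

\medskip
We have extended $a$ smoothly to $M$, and it remains to see that it has no zeros.
The same argument for $f^{-1}$ gives a smooth function $b$ on $M$ with
$(f^{-1})^*J=J_b$ at regular points. At these points $J=J_{a\,(b\circ f)}$. Having
no degenerate zeros, $J$ does not vanish on any open set. Lemma \ref{lem:unique}
then gives $a\,(b\circ f)=1$ on a dense set, and so everywhere. Thus $a$ is nowhere
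zero, and $f^*J=J_a$ on $M$ by continuity.
\end{proof}

\begin{remark}
In Kirillov's formulation \cite{Kir76}, the bracket is defined on the sections of
a line bundle that may be non-trivial. Item 2 holds in that setting too. The proof
is local, and the local lifts of $f$ to the line bundle glue by Lemma
\ref{lem:unique}.
\end{remark}

\subsection{An example of non-rigidity}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $z=(z_1,z_2)$ be coordinates on a disc $\Delta$ centered at a point $o$ of the
first sphere. Choose a function $\psi$ on this sphere that equals $|z|^2$ on
$\Delta$ and is positive away from $o$. Let $\pi_0$ be the inverse of an area form
on the second sphere. Then $\Lambda=\psi\pi_0$ is a Poisson structure, and we
consider $J=(\Lambda,0)$.

Let $\chi\colon\R^2\to[0,1]$ be compactly supported in $\Delta$ and equal to $1$
near $0$. Denote by $h$ and $h_n$ the time-one maps of the vector fields
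\[
\chi(z)\,z_1\partial_{z_1}\qquad\text{and}\qquad
\big(1-\chi(nz)\big)\chi(z)\,z_1\partial_{z_1}.
\]
These fields differ by $O(1/n)$ uniformly, and the first one is Lipschitz. By
Gronwall's inequality, $h_n$ converges uniformly to $h$.

Each $h_n$ is the identity near $o$. The function $a_n=(\psi\circ h_n)/\psi$ is
therefore smooth and positive on the whole sphere. It takes values in $[1,e^2]$,
because $h_n$ fixes $z_2$ and multiplies $z_1$ by a factor in $[1,e]$. The map
$f_n=h_n\times\Id$ satisfies $f_n^*\Lambda=a_n\Lambda$. Moreover
$\Lambda(\d a_n,\cdot)=0$, since $a_n$ depends only on the first factor. So $f_n$
is a Jacobi automorphism with conformal factor $a_n$.

The limit is the diffeomorphism $f=h\times\Id$, and $h(z)=(ez_1,z_2)$ near $o$. A
conformal factor for $f$ would have to equal
\[
\frac{e^2z_1^2+z_2^2}{z_1^2+z_2^2}
\]
for small $z\neq0$. This function has no continuous extension to $z=0$, so $f$ is
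not a Jacobi automorphism.
\end{proof}

\section{Two-forms that are not closed}\label{sec:twisted}

Throughout this section, $\omega$ is a non-degenerate leafwise two-form on a
foliated manifold $(M,\cF)$. The diffeomorphisms $f_n$ preserve $\cF$ and
$\omega$, and $C^0$-converge to a diffeomorphism $f$. All forms are leafwise. Our
strategy is to correct $\omega$ to a closed form, using terms whose pullbacks are
known to converge.

\subsection{A criterion for rigidity}

The following lemma holds for leaves of any dimension.

\begin{lemma}\label{lem:criterion}
Let $O$ be an invariant open set, and let $\tau_1,\ldots,\tau_N$ be invariant
two-forms on $O$ that are also preserved by $f$. Suppose that near each point of
$O$ there are functions $v_0>0$ and $v_1,\ldots,v_N$ such that
\[
\beta=v_0\,\omega-\sum_{i=1}^Nv_i\tau_i
\]
is closed. Then $f^*\omega=\omega$ on $O$.
\end{lemma}

\begin{proof}
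Given $p\in O$, choose such functions near $f(p)$. They need not be invariant. On
a neighborhood of $p$, we have
\[
f_n^*\beta=(v_0\circ f_n)\,\omega-\sum_i(v_i\circ f_n)\,\tau_i
\longrightarrow (v_0\circ f)\,\omega-\sum_i(v_i\circ f)\,\tau_i
\]
uniformly. By Proposition \ref{prop:foliated}, the limit equals
\[
f^*\beta=(v_0\circ f)\,f^*\omega-\sum_i(v_i\circ f)\,\tau_i .
\]
Comparing the two expressions gives $f^*\omega=\omega$ near $p$.
\end{proof}

\subsection{Leaves of dimension four}

Assume now that the leaves have dimension four. Wedging with $\omega$ is then an
isomorphism from one-forms to three-forms. We can thus define the Lee form
$\theta$, and a vector field $X$ tangent to the leaves, by
\[
\d\omega=\theta\wedge\omega,\qquad \iota_X\omega=\theta .
\]
Set also $\theta_1=\cL_X\theta$ and $\theta_2=\cL_X\theta_1$. Since $\theta(X)=0$,
we have $\theta_1=\iota_X\d\theta$ and $\theta_1(X)=\theta_2(X)=0$. Furthermore,
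\[
\iota_X\d\omega=\theta(X)\,\omega-\theta\wedge\theta=0,\qquad \cL_X\d\omega=0 .
\]
Differentiating $\d\omega=\theta\wedge\omega$ gives $\d\theta\wedge\omega=0$, and
contracting this with $X$ yields
\begin{equation}\label{eq:lee}
\theta_1\wedge\omega+\theta\wedge\d\theta=0 .
\end{equation}
The one-forms $\theta$, $\theta_1$, $\theta_2$ are invariant, so $f$ preserves them
by Corollary \ref{cor:invariant}.

Near a point where $\theta\neq0$, both $X$ and $\d\omega$ are non-zero. We can then
choose coordinates $(t,r,y_1,y_2,y_3)$ in which the plaques are the level sets of
$t$, and
\begin{equation}\label{eq:coords}
X=\partial_r,\qquad \d\omega=m(t,y)\,\d y_1\wedge\d y_2\wedge\d y_3,\qquad m\neq0 .
\end{equation}
In these coordinates, a single suitable two-form is enough to apply Lemma
\ref{lem:criterion}.

\begin{lemma}\label{lem:oneform}
Let $O$ be an invariant open set on which $\theta\neq0$. Let $\tau$ be a nowhere
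vanishing invariant two-form on $O$ that is preserved by $f$. Suppose that
$\iota_X\tau=0$ and that $\cL_X\tau$ is a multiple of $\tau$ by a function. Then
$f^*\omega=\omega$ on $O$.
\end{lemma}

\begin{proof}
Work in the coordinates \eqref{eq:coords}. By the assumptions, $\tau=e^w\tau_0$ for
a function $w$ and a two-form $\tau_0$ in the $\d y_i$ whose coefficients do not
depend on $r$. Write $\tau_0=\iota_Z\d\omega$, where
$Z=\sum_iZ_i(t,y)\,\partial_{y_i}$ is nowhere zero. For a function $u(t,y)$,
\[
\d(u\tau_0)=\big(Z(u)+u\Div Z\big)\,\d\omega ,
\]
where the divergence is taken with respect to
$m\,\d y_1\wedge\d y_2\wedge\d y_3$. The equation $Z(u)+u\Div Z=1$ is a linear
ordinary differential equation along the orbits of $Z$, so it has a smooth local
solution. For this solution, $\omega-ue^{-w}\tau$ is closed, and Lemma
\ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:four}
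If the leaves of $\cF$ have dimension four, then $f^*\omega=\omega$.
\end{proposition}

\begin{proof}
Each of the five cases below defines an invariant subset of $M$, and we prove that
$f^*\omega=\omega$ on its interior.

\medskip
\textbf{Case 1: $\d\theta=0$.} Locally $\theta=\d w$, and then $e^{-w}\omega$ is
closed. Apply Lemma \ref{lem:criterion} with $N=0$.

\medskip
\textbf{Case 2: $\theta\wedge\theta_1\wedge\theta_2\neq0$.} These three one-forms
span the annihilator of $X$, and so do the $\d y_i$ of \eqref{eq:coords}. The form
$\d\omega$ has the local primitive $\big(\int m\,\d y_1\big)\,\d y_2\wedge\d y_3$.
This primitive is a combination, with smooth coefficients, of
$\theta\wedge\theta_1$, $\theta\wedge\theta_2$ and $\theta_1\wedge\theta_2$. Apply
Lemma \ref{lem:criterion} to these three two-forms.

\medskip
\textbf{Case 3: $\theta\wedge\theta_1\neq0$ and
$\theta\wedge\theta_1\wedge\theta_2=0$.} Here $\theta_2$ is a combination of
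$\theta$ and $\theta_1$. For $\tau=\theta\wedge\theta_1$, the form
$\cL_X\tau=\theta\wedge\theta_2$ is thus a multiple of $\tau$. Apply Lemma
\ref{lem:oneform}.

\medskip
\textbf{Case 4: $\theta\neq0$ and $\theta_1=\lambda\theta$ with $\lambda\neq0$.} The
function $\lambda$ is invariant, and \eqref{eq:lee} reads
\[
\theta\wedge\d\theta=-\lambda\,\d\omega .
\]
The Lie derivative along $X$ of the left-hand side is
$2\lambda\,\theta\wedge\d\theta$, and that of the right-hand side is
$-X(\lambda)\,\d\omega$. Hence $X(\lambda)=2\lambda^2$. It follows that the
invariant one-form $\alpha=|\lambda|^{-1/2}\theta$ satisfies $\alpha(X)=0$ and
$\cL_X\alpha=0$. Moreover, $\alpha\wedge\d\alpha=\pm\,\d\omega\neq0$.

So $\tau=\d\alpha$ is nowhere zero, with $\iota_X\tau=0$ and $\cL_X\tau=0$. It is
preserved by $f$, by Corollary \ref{cor:invariant}. Apply Lemma \ref{lem:oneform}.

\medskip
\textbf{Case 5: $\theta\neq0$, $\theta_1=0$ and $\d\theta\neq0$.} The form
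$\tau=\d\theta$ is preserved by $f$, and satisfies $\iota_X\tau=0$ and
$\cL_X\tau=0$. Apply Lemma \ref{lem:oneform}.

\medskip
Finally, the union of the five interiors is dense. Indeed, let $W$ be a non-empty
open set. If $\d\theta$ vanishes on $W$, we are in Case 1. Otherwise, we may shrink
$W$ so that neither $\d\theta$ nor $\theta$ has a zero in it. If $W$ contains no
point of Case 2, then $\theta\wedge\theta_1\wedge\theta_2$ vanishes on $W$, and
either an open subset of $W$ falls under Case 3, or $\theta_1=\lambda\theta$ on
$W$. In the latter situation, either an open subset of $W$ falls under Case 4, or
all of $W$ falls under Case 5. By continuity, $f^*\omega=\omega$ on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twisted}}

Let $f_n$ be diffeomorphisms preserving $\Pi$ that $C^0$-converge to a
diffeomorphism $f$. The set of regular points of $\im\Pi^\sharp$ is the union of
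the invariant open sets $M_0$, $M_2$ and $M_4$. On $M_0$ we have $f^*\Pi=0=\Pi$. On
$M_2$ and $M_4$, the map $f$ preserves the foliation by Proposition
\ref{prop:foliated}, so we only need it to preserve the leafwise form
$\omega=\Pi^{-1}$. On $M_2$ this form is closed for dimensional reasons, and
Corollary \ref{cor:invariant} applies. On $M_4$ we use Proposition
\ref{prop:four}. Thus $f^*\Pi=\Pi$ on a dense set, and hence on $M$. \qed

\medskip
We close with an example showing that Theorem \ref{thm:twisted} is not a
consequence of hidden convergence of the differentials.

\begin{example}\label{ex:shear}
On $\R^4$, consider the non-degenerate form
\[
\omega=\d p_1\wedge\d q_1+\d p_2\wedge\d q_2-\tfrac12\,p_2^2\,\d q_1\wedge\d q_2 .
\]
Its Lee form is $\theta=p_2\,\d q_1$. Since $\d\theta$ is nowhere zero, $\omega$ is
not conformally closed on any open set. For every function $\phi$, the shear
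$p_1\mapsto p_1+\phi(q_1)$ preserves $\omega$. Taking
$\phi(q_1)=n^{-1}\sin(n^2q_1)$, we obtain automorphisms that converge uniformly to
the identity and whose differentials are unbounded on every open set.
\end{example}

\end{document}
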